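\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,enumerate,geometry,mathpazo}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\vspace{5pt}}

\begin{document}

\title{Substitutable matching markets need not have paths to stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a many-to-many matching model, we show that the Roth--Vande Vate theorem fails under substitutability. There is a market with six firms and four workers, all with gross substitutes preferences, and a matching from which no sequence of blocking pairs leads to a stable matching. Paths to stability do exist if one side has acyclic choice functions or if the stable matching is unique. Among acceptant substitutable choice functions, only the responsive ones guarantee such paths against every substitutable other side. Deciding whether a path to stability exists is PSPACE-complete.
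\end{abstract}

\section{Introduction}

In this paper, we ask whether a market in which firms and workers may each have several partners can find a stable matching without a clearinghouse. All choice functions are substitutable, so stable matchings exist and form a lattice \citep{roth84,blair88}. The market moves by satisfying blocking pairs: a firm and a worker who want each other sign a contract, and each drops the partners it no longer wants. For one-to-one markets, \citet{rv90} prove that some sequence of such steps leads from every matching to a stable one. Consequently, randomly chosen steps reach stability with probability one. This is a standard justification for using stability to predict the outcome of a decentralized market.\footnote{\citet{knuth76} observes that such sequences can cycle. Paths to stability are also known for solvable roommate problems \citep{dmx04}, couples with weakly responsive preferences \citep{kk07}, markets with salaries \citep{cfy16}, and stable allocations \citep{cs19}. They can fail to exist if abandoned partners are forced to match with each other \citep{tamura93}, a rule that we do not impose.} \citet{ku08} extend the theorem to many-to-many markets with one substitutable side and one responsive side. To our knowledge, the case of two substitutable sides has remained open.

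Our main result is that the theorem is false in this case. We construct a market with six firms and four workers that has a \emph{trap}: a set of unstable matchings that no sequence of blocking pairs can leave (Theorem \ref{th:trap}). Every agent maximizes an assignment valuation, so gross substitutability and the law of aggregate demand hold on both sides. The trap survives if groups of agents may sign several contracts at once. Moreover, the market can fall into it after a single relationship of a stable matching is dissolved.

We then identify what makes a trap possible. Say that a contract \emph{displaces} another if its arrival can make an agent drop the other. A trap requires agents on \emph{both} sides whose displacement relations have cycles (Theorem \ref{th:acyclic}), and it requires at least two stable matchings (Theorem \ref{th:unique}). Conversely, every acceptant substitutable choice function that is not responsive produces a trap in some market (Theorem \ref{th:maximal}). Within the acceptant class, therefore, the hypothesis of Kojima and \"Unver cannot be weakened at all. Finally, deciding whether a stable matching can be reached from a given matching is PSPACE-complete, and the shortest path to stability can be exponentially long (Theorem \ref{th:pspace}).

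The closest earlier results are those of \citet{ku08} and \citet{mp18}. The latter paper allows contracts. It obtains paths to stability when one side is substitutable and the other satisfies substitutability, the law of aggregate demand, and a condition called $q$-congruence. Our example shows that the last condition cannot simply be removed. Our sufficient condition involves neither quotas nor the law of aggregate demand, and the agents who satisfy it need not all be on the same side.

Our starting point is the work of \citet{bgjno22}. They show that the worker-quasi-stable matchings of a many-to-one market form a lattice, and that layoff chains lead from each of them to a stable matching.\footnote{This approach goes back to \citet{brr97} and \citet{cantala04}. For two substitutable sides, see \citet{bjm24} and \citet{yang23}.} Such matchings arise after shocks that favor one side, such as the entry of workers. A broken match leaves a vacancy on each side, and Theorem \ref{th:trap} shows that a many-to-many market may never recover from it. Quasi-stability is also the tool behind our sufficient condition.

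On the computational side, one-to-one markets always have paths of polynomial length, although random dynamics can take exponential time \citep{agmrv11}. Hardness of reachability is known when agents can only meet through a social network \citep{hw17}. In our model, every pair is free to meet.

Section \ref{sec:model} sets out the model. Section \ref{sec:trap} constructs the trap. Section \ref{sec:paths} gives conditions that guarantee paths to stability and shows how far they are necessary. Section \ref{sec:complexity} treats complexity, and Section \ref{sec:conclusions} concludes.

\section{Model and preliminaries}\label{sec:model}

A \textbf{market} has finite sets of firms $F$, workers $W$, and contracts $X$. Each contract names one firm and one worker. For $S\subseteq X$, let $S_i$ be the set of contracts in $S$ that name agent $i$. We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$. The market is \textbf{classical} if each firm-worker pair has at most one contract. This is the usual many-to-many model, where pairs without a contract are mutually unacceptable.

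Agent $i$ has a choice function that selects $C_i(S)\subseteq S$ from each $S\subseteq X_i$ and \textbf{rejects} the rest of $S$. In every market that we consider, each $C_i$ satisfies:
\begin{enumerate}[(i)]
\item \textbf{substitutability}: $C_i(S)\cap S'\subseteq C_i(S')$ whenever $S'\subseteq S$;
\item \textbf{consistency}: $C_i(S')=C_i(S)$ whenever $C_i(S)\subseteq S'\subseteq S$.
\end{enumerate}
Together these imply \textbf{path independence}, $C_i(S\cup S')=C_i(C_i(S)\cup S')$ \citep{am81}. The functions $C_F(S)=\bigcup_{f\in F}C_f(S_f)$ and $C_W(S)=\bigcup_{w\in W}C_w(S_w)$ inherit all three properties.

A choice function $C$ satisfies the \textbf{law of aggregate demand (LAD)} if $|C(S')|\le |C(S)|$ whenever $S'\subseteq S$. It is \textbf{acceptant} with quota $q\geq1$ if $|C(S)|=\min\{q,|S|\}$ for all $S$. It is \textbf{responsive} if it selects the best acceptable contracts, up to a quota, according to a fixed linear order.

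A \textbf{matching} is a set $\mu\subseteq X$. It is \textbf{individually rational} if $C_F(\mu)=C_W(\mu)=\mu$. A non-empty set $D\subseteq X\setminus\mu$ \textbf{blocks} an individually rational $\mu$ if it is contained in
\[
\mu^D=C_F(\mu\cup D)\cap C_W(\mu\cup D).
\]
To \textbf{satisfy} the block is to replace $\mu$ by $\mu^D$. By substitutability, $\mu^D$ is individually rational and each contract of $D$ blocks $\mu$ on its own. For a single contract we write $\mu^x$. An individually rational matching is \textbf{stable} if no contract blocks it. A \textbf{path} is a finite sequence of individually rational matchings, each obtained from the previous one by satisfying one blocking contract. A \textbf{path to stability} is a path that ends at a stable matching.\footnote{Any matching becomes individually rational after agents successively drop the contracts they reject. Hence nothing is lost by considering only individually rational starting points.}

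\begin{definition}
A \textbf{trap} is a non-empty set $\mathcal K$ of individually rational matchings, none of them stable, such that $\mu^x\in\mathcal K$ whenever $\mu\in\mathcal K$ and $x$ blocks $\mu$.
\end{definition}

A market has no trap if and only if there is a path to stability from every individually rational matching. In that case, any Markov chain that satisfies one blocking contract at a time, each with positive probability, reaches stability almost surely.

For $X'\subseteq X$, the \textbf{submarket} $X'$ is obtained by restricting the choice functions to $X'$. A path in a submarket is also a path in the whole market.

For a side $I\in\{F,W\}$, let $\Gamma_I(\mu)=\{x\in X: x\in C_I(\mu+x)\}$. An individually rational $\mu$ is \textbf{worker-quasi-stable} if $\mu\subseteq C_W(\Gamma_F(\mu))$. That is, workers keep their jobs even when offered every contract that firms would sign.\footnote{In a many-to-one market, this says that only unemployed workers belong to blocking pairs, which is the definition in \citet{bgjno22}.} \textbf{Firm-quasi-stability} is defined symmetrically. We record two elementary facts.

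\begin{lemma}\label{lem:basic}
Let $\mu$ be individually rational and let $I\in\{F,W\}$.
\begin{enumerate}[(i)]
\item If $S\cap\Gamma_I(\mu)=\mu$, then $C_I(S)=\mu$.
\item If $x\in\Gamma_I(\mu)\setminus\mu$ and $\mu'=C_I(\mu+x)$, then $\Gamma_I(\mu')\subseteq\Gamma_I(\mu)$ and $\Gamma_I(\mu')\setminus\mu'\subsetneq\Gamma_I(\mu)\setminus\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $y\in S\setminus\mu$ is rejected from $\mu+y$, and hence from $S$. Consistency gives $C_I(S)=C_I(\mu)=\mu$.

(ii) Let $y\in\Gamma_I(\mu')$. By path independence, $y\in C_I(\mu+x+y)$, so $y\in\Gamma_I(\mu)$. If $y\in\mu+x$, the same relation says that $y\in\mu'$. Thus $\Gamma_I(\mu')\setminus\mu'\subseteq\Gamma_I(\mu)\setminus(\mu+x)$.
\end{proof}

\section{A market with a trap}\label{sec:trap}

Suppose that an agent has several positions, and that each contract has a non-negative value in each position. The \textbf{assignment valuation} $v(T)$ is the largest total value obtained by placing contracts of $T$ in distinct positions. It \textbf{generates} $C$ if, for some price $c\ge0$ and all $S$, the set $C(S)$ is the unique maximizer of $v(T)-c|T|$ over $T\subseteq S$. Assignment valuations are a standard subclass of the gross substitutes valuations of \citet{kc82}; see \citet{hm05}.

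\begin{theorem}\label{th:trap}
There is a classical market with six firms and four workers that has a trap $\mathcal K$, and in which every choice function is substitutable, satisfies LAD, and is generated by an assignment valuation. Moreover:
\begin{enumerate}[(i)]
\item $\mu^D\in\mathcal K$ for every $\mu\in\mathcal K$ and every set $D$ that blocks $\mu$;
\item there are paths into $\mathcal K$ from the empty matching, and from a matching obtained by deleting one contract from a stable matching.
\end{enumerate}
\end{theorem}

All ten agents use a rule of the same kind. Each position $p$ has a first candidate $t_p$ and a second candidate $s_p$, and all these contracts are distinct. A permutation $\pi$ without fixed points gives each position a \textbf{backup} $\pi(p)$. A set \textbf{covers} $p$ if it contains $t_p$ or $s_p$. The \textbf{backup rule} never rejects a first candidate, and it rejects $s_p\in S$ exactly when $t_p\in S$ and $S$ covers $\pi(p)$. In words, a second candidate who loses its own position moves to the backup if that position would otherwise be empty.

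\begin{lemma}\label{lem:backup}
The backup rule is substitutable and consistent, satisfies LAD, and is generated by an assignment valuation.
\end{lemma}
\begin{proof}
The condition for rejecting $s_p$ remains true when $S$ grows, which gives substitutability. Deleting rejected contracts changes neither the first candidates present nor the positions covered, which gives consistency.

The number of chosen contracts is the number of covered positions, plus the number of positions that have both candidates present and an uncovered backup. When a contract is added, the second term can fall only if a new position is covered, and then it falls by at most one. This gives LAD.

Let $t_p$ have value $5$ in $p$, and let $s_p$ have value $3$ in $p$ and $1$ in $\pi(p)$. All other values are $0$, and the price is $1/2$. Consider an optimal subset of $S$ with an optimal placement. It contains no contract that is unplaced or placed at value $0$. Each available $t_p$ occupies $p$, since otherwise putting it there is an improvement. If $s_p$ is available and $t_p$ is not, then $s_p$ occupies $p$. Otherwise, putting it there earns a net value of $5/2$ and gives up at most two net values of $1/2$. Thus every covered position is taken by its best available candidate. Each remaining $s_p$ can only use $\pi(p)$, and no other remaining contract can use that position. So it is chosen exactly when $\pi(p)$ is not covered.
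\end{proof}

We now define the market. The firms are $f_1,\dots,f_6$, indexed modulo $6$, and the workers are $w_1,\dots,w_4$, indexed modulo $4$. For $j$ modulo $12$, let
\[
a_j=(f_j,w_{j-1}),\qquad b_j=(f_j,w_j).
\]
Table \ref{tab:contracts} shows that each firm-worker pair occurs exactly once.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
 &$f_1$&$f_2$&$f_3$&$f_4$&$f_5$&$f_6$\\ \hline
$w_1$&$b_1$&$a_2$&$b_9$&$a_{10}$&$b_5$&$a_6$\\
$w_2$&$a_7$&$b_2$&$a_3$&$b_{10}$&$a_{11}$&$b_6$\\
$w_3$&$b_7$&$a_8$&$b_3$&$a_4$&$b_{11}$&$a_{12}$\\
$w_4$&$a_1$&$b_8$&$a_9$&$b_4$&$a_5$&$b_{12}$
\end{tabular}
\caption{The twenty-four contracts.}\label{tab:contracts}
\end{table}

We call the positions of firms \textbf{posts} and those of workers \textbf{shifts}. Post $j$ belongs to $f_j$. Its first candidate is $a_j$, its second is $b_j$, and its backup is post $j+6$. Shift $j$ belongs to $w_j$. Its first candidate is $b_j$, its second is $a_{j+1}$, and its backup is shift $j+4$. Each firm thus has two posts and each worker has three shifts. The only rejections from a set $S$ are the following:
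\begin{align}
&\text{firms reject } b_j\in S &&\iff\quad a_j\in S \text{ and } S \text{ covers post } j+6, \label{eq:F}\\
&\text{workers reject } a_{j+1}\in S &&\iff\quad b_j\in S \text{ and } S \text{ covers shift } j+4. \label{eq:W}
\end{align}
In particular, $A=\{a_1,\dots,a_{12}\}$ and $B=\{b_1,\dots,b_{12}\}$ are stable. The rules are invariant under the rotation $\rho$ that adds one to every index. Define
\begin{align*}
P&=\{a_2,\dots,a_5\}\cup\{b_6,\dots,b_{12}\}, & P'&=P+b_1,\\
Q&=\{a_2,\dots,a_6\}\cup\{b_7,\dots,b_{12}\}, & Q'&=Q+a_7,
\end{align*}
and let $\mathcal K$ consist of the twelve rotations of each of these four matchings.

\begin{lemma}\label{lem:table}
The matchings $P,P',Q,Q'$ are individually rational. Table \ref{tab:moves} lists all their blocking sets and the result of satisfying each.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$\mu$&$D$&firms reject&workers reject&$\mu^D$\\
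\midrule
$P$&$a_6$&$b_6$&--&$Q$\\
$P$&$b_1$&--&--&$P'$\\
$P$&$a_6,b_1$&$b_6$&$a_2$&$\rho P$\\
$P'$&$a_6$&$b_6$&$a_2$&$\rho P$\\
$Q$&$a_7$&--&--&$Q'$\\
$Q$&$b_1$&--&$a_2$&$\rho P$\\
$Q$&$a_7,b_1$&$b_7$&$a_2$&$\rho Q$\\
$Q'$&$b_1$&$b_7$&$a_2$&$\rho Q$\\
\bottomrule
\end{tabular}
\caption{All moves from $\mathcal K$, up to rotation.}\label{tab:moves}
\end{table}

\begin{proof}
In these four matchings, a position has both of its candidates in only two cases. One is shift $1$ in $P'$, whose backup, shift $5$, is uncovered. The other is post $7$ in $Q'$, whose backup, post $1$, is uncovered. Hence all four are individually rational.

Each of them covers posts $8,\dots,12$. If $2\le j\le6$ and $b_j$ is absent, then $a_j$ is present, so $b_j$ does not block by \eqref{eq:F}. Each of them also covers shifts $10,11,12,1,2,3,4$. If $6\le j\le12$ and $b_j$ is present, then $a_{j+1}$ does not block by \eqref{eq:W}.

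The absent contracts that remain are $a_6$ and $b_1$ for $P$; $a_6$ for $P'$; $a_7$ and $b_1$ for $Q$; and $b_1$ for $Q'$. After any of these are added, the only positions that can have both candidates are shift $1$, post $6$, and post $7$. Shift $1$ causes the rejection of $a_2$ exactly when $b_1$ and $a_6$ are present. Post $6$ causes the rejection of $b_6$ exactly when $a_6$ and $b_6$ are present. Post $7$ causes the rejection of $b_7$ exactly when $a_7$ and $b_1$ are present. No added contract is rejected, and the table follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trap}]
The choice functions have the stated properties by Lemma \ref{lem:backup}. By Lemma \ref{lem:table} and invariance under $\rho$, every matching in $\mathcal K$ is blocked, and every block leads to a matching in $\mathcal K$. So $\mathcal K$ is a trap and (i) holds.

Subsets of $P$ are individually rational, so $P$ is reached from the empty matching by signing its contracts one at a time. From $B-b_1$, the contracts $a_2,a_3,a_4,a_5$ block in turn. Signing $a_j$ removes only $b_j$, and the result is again $P$. This proves (ii).
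\end{proof}

The trap can be read in terms of layoff and vacancy chains. Dissolving $b_1$ starts a layoff chain, which replaces $b$'s by $a$'s. It also starts a vacancy chain, which follows behind and restores the $b$'s. If the second chain caught up with the first, the market would return to $B$. If the first gained a full lap, it would reach $A$. But when the gap is small, both chains arrive at the same worker, as in $P'$. When it is large, both arrive at the same firm, as in $Q'$. In each case the next step advances the two chains together.

\begin{remark}
Start from the empty matching and satisfy a uniformly random blocking pair at each step. The market above enters $\mathcal K$ with some probability $p>0$. The union of $n$ disjoint copies reaches stability with probability at most $(1-p)^n$. Indeed, the process can be run with an independent unit-rate Poisson clock on each contract, and then the copies evolve independently.
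\end{remark}

\section{Re-equilibration via quasi-stable matchings}\label{sec:paths}

In the first subsection, we find conditions that every market with a trap must meet. In the second, we show which choice functions on one side suffice to create one.

\subsection{Markets without traps}

\begin{definition}
Contract $x$ \textbf{displaces} contract $y$ for agent $i$ if there is $S\subseteq X_i-x$ with $C_i(S)=S$ and $y\in S\setminus C_i(S+x)$. The agent is \textbf{acyclic} if this relation has no directed cycle, and \textbf{cyclic} otherwise.
\end{definition}

Thus an agent is acyclic if its contracts can be ranked so that a newcomer only displaces contracts of lower rank.\footnote{Displacement is a form of revealed priority. See \citet{ad21} for a survey of such relations.} Responsive agents are acyclic. So is an agent who goes down a ranking and accepts contracts greedily subject to a matroid constraint, as in \citet{fleiner03}. So is an agent who keeps the maximal available contracts of a partial order, a rule that can violate LAD.

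\begin{theorem}\label{th:acyclic}
If a market has a trap, then there is a non-empty $Y\subseteq X$ such that every agent $i$ with $Y_i\ne\emptyset$ is cyclic and has $|Y_i|\ge4$.
\end{theorem}

The proof uses two lemmas, both of which also hold with the sides exchanged. The first is the known re-equilibration property of quasi-stable matchings \citep{bgjno22,bjm24,yang23}. We prove it for completeness.

\begin{lemma}\label{lem:quasi}
There is a path to stability from every worker-quasi-stable matching.
\end{lemma}
\begin{proof}
Let $\mu$ be worker-quasi-stable. If $C_W(\Gamma_F(\mu))=\mu$, then consistency gives $C_W(\mu+x)=\mu$ for all $x\in\Gamma_F(\mu)$, so $\mu$ is stable. Otherwise, take $x\in C_W(\Gamma_F(\mu))\setminus\mu$. By substitutability, $C_W(\mu+x)=\mu+x$. Hence $x$ blocks $\mu$, and $\mu^x=C_F(\mu+x)$.

By Lemma \ref{lem:basic} (ii), $\mu^x\subseteq\Gamma_F(\mu^x)\subseteq\Gamma_F(\mu)$. Since $\mu^x\subseteq C_W(\Gamma_F(\mu))$, substitutability shows that $\mu^x$ is worker-quasi-stable. By the same lemma, $|\Gamma_F(\mu)\setminus\mu|$ falls at each such step, so the process ends.
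\end{proof}

\begin{lemma}\label{lem:one}
Let $x$ be the only contract that blocks an individually rational $\mu$. If $C_W(\mu+x)=\mu+x$, then $\mu$ is worker-quasi-stable.
\end{lemma}
\begin{proof}
A contract $y\in\Gamma_F(\mu)\setminus(\mu+x)$ does not block $\mu$. So workers reject it from $\mu+y$, and hence from $\Gamma_F(\mu)$. By consistency, $C_W(\Gamma_F(\mu))=C_W(\mu+x)\supseteq\mu$.
\end{proof}

The next argument withholds one contract while the rest of the market settles. It is a relative of the argument of \citet{rv90}, who admit agents one at a time.\medskip

\begin{proof}[Proof of Theorem \ref{th:acyclic}]
Take an inclusion-minimal submarket $X'$ that has a trap $\mathcal K$, and work in $X'$. Let $Z=\bigcap_{\mu\in\mathcal K}\mu$ and $Y=X'\setminus Z$. The set $Y$ is non-empty because the matchings in $\mathcal K$ are blocked.

Fix $x\in Y$. The matchings in $\mathcal K$ that omit $x$ form a non-empty set, closed under satisfying blocking contracts of $X'-x$. By minimality, this set is not a trap of $X'-x$. So it contains a matching $\mu$ that is stable in $X'-x$. Since $\mu$ is not stable in $X'$, its only blocking contract is $x$.

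There is no path to stability from $\mu$. By Lemmas \ref{lem:quasi} and \ref{lem:one}, applied to both sides, each of the two agents named in $x$ rejects some contract of $\mu$ when $x$ is signed. The rejected contracts are missing from $\mu^x\in\mathcal K$, so they lie in $Y$. Therefore, for every agent $i$, each contract of $Y_i$ displaces another contract of $Y_i$. If $Y_i\neq\emptyset$, then $i$ is cyclic.

More precisely, for each $x\in Y_i$ we have found a set $S_x$ with $Z_i+x\subseteq S_x\subseteq X'_i$ from which $i$ chooses $x$ and rejects another member of $Y_i$. If $C_i(X'_i)\subseteq Z_i$, consistency would give $x\notin C_i(S_x)$. So some $t\in Y_i$ belongs to $C_i(X'_i)$, and $t$ is never rejected from a subset of $X'_i$. It follows that $|Y_i|\ge3$. Suppose that $Y_i=\{t,x,y\}$. Then $x$ is chosen and $y$ is rejected from $S_x$, and the reverse holds for $S_y$. Each of these sets is $X'_i$ or $X'_i-t$, so one contains the other. This contradicts substitutability.
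\end{proof}

\begin{corollary}\label{cor:acyclic}
There is a path to stability from every individually rational matching in each of the following cases:
\begin{enumerate}[(i)]
\item every contract names an acyclic agent, for instance because one side is acyclic;
\item the market is classical and has at most three firms or at most three workers.
\end{enumerate}
\end{corollary}

Part (i) contains the theorem of \citet{ku08} quoted in the introduction. Part (ii) shows that the number of workers in Theorem \ref{th:trap} is as small as possible. Our next condition puts no further restriction on individual agents.

\begin{theorem}\label{th:unique}
A market with a unique stable matching has no trap.
\end{theorem}
\begin{proof}
We show by induction on $|X|$ that a market with at most one stable matching has no trap. Let $A=C_F(X)$ and $B=C_W(X)$. Firms never reject a contract of $A$.

From any individually rational matching, satisfy blocking contracts of $A$ for as long as there are any. Contracts outside $A$ are never added, so only finitely many steps remove one. At every other step firms reject nothing, and Lemma \ref{lem:basic} (ii) with $I=W$ bounds the number of consecutive steps of this kind. Hence the path ends, at a matching $\mu$ that no contract of $A$ blocks. By Lemma \ref{lem:basic} (i),
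\begin{equation}\label{eq:end}
\mu=C_W(\mu\cup A).
\end{equation}
We distinguish three cases.
\begin{enumerate}
\item \textbf{Workers reject some $\boldsymbol{x}$ from $\boldsymbol{A}$.} By \eqref{eq:end}, $x\notin\mu$. Let $\nu$ be stable in $X-x$. By Lemma \ref{lem:basic} (i), $C_W(\nu\cup(A-x))=\nu$. Workers reject $x$ from $\nu\cup A$, so consistency gives $C_W(\nu\cup A)=\nu$ and then $C_W(\nu+x)=\nu$. Thus $\nu$ is stable in $X$. In particular, $X-x$ has at most one stable matching. By induction, a path leads from $\mu$ to a stable matching of $X-x$, and that matching is stable in $X$.
\item \textbf{Firms reject some contract from $\boldsymbol{B}$.} Repeat the whole argument with the sides exchanged.
\item \textbf{Neither happens.} Then $A$ and $B$ are individually rational, and they are stable by consistency. So $A=B$, and \eqref{eq:end} gives $\mu=C_W(\mu\cup B)=B$.
\end{enumerate}
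\end{proof}

\subsection{A maximal domain}

We say that a firm \textbf{uses} $C$ if its choice function is $C$ after a renaming of contracts.

\begin{theorem}\label{th:maximal}
Let $C$ be substitutable, consistent, and acceptant. The following are equivalent:
\begin{enumerate}[(i)]
\item $C$ is responsive;
\item no market in which all firms use $C$ has a trap;
\item no classical market in which all firms use $C$ and all workers satisfy LAD has a trap.
\end{enumerate}
\end{theorem}

Let $C$ have quota $q$ and set of contracts $E$. If $|T|=q+2$ and $c\in C(T)$, then exactly one contract is rejected from $T-c$, and it is one of the two contracts of $T\setminus C(T)$. Call $T$ a \textbf{reversal} if this contract is not the same for all $c\in C(T)$. The next lemma is a local version of the characterization of responsive choice by \citet{cy18}.

\begin{lemma}\label{lem:reversal}
If $C$ has no reversal, then it is responsive.
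\end{lemma}
\begin{proof}
We may assume that $|E|>q$. Fix $c_0\in C(E)$. For non-empty $R\subseteq E\setminus C(E)$, the choice from $(C(E)-c_0)\cup R$ consists of $C(E)-c_0$ and one member of $R$. Rank first the member selected from $R=E\setminus C(E)$, second the member selected from the rest, and so on. By substitutability, the member selected from any $R$ is its best one. Place $C(E)$ above all these contracts, in any order, and call the resulting linear order $\succ$.

We prove the following for all $S$ with $|S|\ge q$, by downward induction:
\begin{enumerate}[(a)]
\item $C(S)$ consists of the $q$ best contracts of $S$;
\item if $y\succ y'$ are in $S\setminus C(S)$ and $c\in C(S)$, then $y'$ is rejected from $C(S)-c+y+y'$.
\end{enumerate}
The set $T=C(S)+y+y'$ has $C(T)=C(S)$ and is not a reversal. So it suffices to check (b) for one $c$. For $S=E$, both claims hold by construction, with $c=c_0$.

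Suppose that they hold for $S$, where $|S|>q$, and let $e\in S$. If $e\notin C(S)$, they hold for $S-e$ by consistency. If $e\in C(S)$, let $u$ be the best member of $S\setminus C(S)$. By (b) and substitutability, all other members of $S\setminus C(S)$ are rejected from $S-e$. Hence $C(S-e)=C(S)-e+u$, which gives (a). Claim (b) for $S-e$ with $c=u$ is an instance of (b) for $S$ with $c=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:maximal}]
Corollary \ref{cor:acyclic} shows that (i) implies (ii), and (ii) plainly implies (iii). Suppose that $C$ is not responsive. By Lemma \ref{lem:reversal}, it has a reversal $T$. Write $T=Z\cup\{c,c',y,y'\}$, where $|Z|=q-2$, $C(T)=Z+c+c'$, the contract $y$ is rejected from $T-c'$, and $y'$ is rejected from $T-c$.

Consider the sets $Z\cup S$ with $S\subseteq\{c,c',y,y'\}$. Nothing is rejected if $|S|\le2$. If $S$ contains both $c$ and $c'$, the choice is $Z+c+c'$. The remaining two sets are $T-c$ and $T-c'$. In all cases $Z$ is chosen, and the rejections agree with \eqref{eq:F} under the identification
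\[
(a_j,\,b_j,\,a_{j+6},\,b_{j+6})=(c,\,y,\,c',\,y').
\]
Let each firm $f_j$ of Section \ref{sec:trap}, $1\le j\le 6$, use $C$ with this identification. Give each of its other contracts a new worker who has no other contract. This worker accepts the contract if it belongs to the firm's copy of $Z$, and rejects it otherwise. The market is classical and all workers satisfy LAD. Adding the six copies of $Z$ to every matching of the trap of Theorem \ref{th:trap} gives a trap.
\end{proof}

If a pair may hold several contracts at once, as in \citet{fleiner03} and \citet{hk17}, we also obtain a necessary condition outside the acceptant class. While the absence of all displacement cycles is sufficient for paths to stability, the absence of cycles of length two is necessary.

\begin{proposition}\label{prop:two}
Let $C$ be substitutable and consistent, and suppose that two contracts displace each other under $C$. Then there is a market with one worker and two firms, both using $C$, that has a trap.
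\end{proposition}
\begin{proof}
Let $x$ and $y$ be the two contracts, and let $S$ witness that $x$ displaces $y$. Take a minimal $U\subseteq S-y$ such that $y$ is rejected from $U+x+y$. By minimality, and because $C(S)=S$, the contract $y$ is not rejected from any proper subset of $U+x+y$. By consistency, it is rejected from $C(U+x+y)+y$. Hence $C(U+x+y)=U+x$, and nothing is rejected from any proper subset of $U+x+y$. Choose $U'$ in the same way with $x$ and $y$ exchanged. These properties imply that neither of $U,U'$ contains the other. Let $Z=U\cap U'$.

Take indices modulo $4$. For the first firm, write $(b_1,D_1,b_3,D_3)$ for its copy of $(y,U\setminus Z,x,U'\setminus Z)$. For the second, write $(b_2,D_2,b_4,D_4)$. Thus the firm of $b_j$ rejects exactly $b_j$ from $Z\cup D_j\cup\{b_j,b_{j+2}\}$, and nothing from its proper subsets.

The worker always keeps the copies of $Z$ and the contracts $b_j$. From a set $R$, she rejects the available members of $D_{j+1}$ if
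\[
b_j\in R\quad\text{and}\quad\big(b_{j+1}\in R\ \text{ or }\ D_{j+2}\subseteq R\big),
\]
and otherwise she keeps them. She rejects all remaining contracts. The condition is monotone in $R$, so her choice is substitutable. It is consistent because a member of $D_{j+2}$ is rejected only if $b_{j+1}\in R$, and then deleting it changes no condition.

For a proper subset $H$ of $D_{j+1}+b_{j+3}$, let $\mu(j,H)$ consist of both copies of $Z$ together with $D_j\cup\{b_{j+1},b_{j+2}\}\cup H$. This matching is individually rational. The firm of $b_j$ refuses $b_j$, and the worker refuses all members of $D_{j+2}$ and $D_{j+3}$. So the blocking contracts are exactly the members of $D_{j+1}+b_{j+3}$ outside $H$. Signing one of them merely enlarges $H$, unless it is the last one. In that case the firm drops $b_{j+1}$ and the worker drops $D_j$, which gives $\mu(j+1,\emptyset)$. These matchings therefore form a trap.
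\end{proof}

\section{Further results on the complexity of re-equilibration}\label{sec:complexity}

Since paths to stability may fail to exist, it is natural to ask for a test. The input is a market, with each choice function given as a table, and an individually rational matching.

\begin{theorem}\label{th:pspace}
Consider classical markets in which all agents satisfy LAD and all but ten are acyclic.
\begin{enumerate}[(i)]
\item Deciding whether there is a path to stability from a given matching is PSPACE-complete, even if the number of contracts per agent is bounded by an absolute constant.
\item For each $n\geq 1$, there are a market with $10n+10$ agents and a matching from which paths to stability exist, but all have at least $2^{n-1}$ steps.
\end{enumerate}
\end{theorem}

The idea is to give the trap an exit that opens only at the end of a computation. A \textbf{switching system} has $n$ binary variables, each with two literals $\ell$ and $\bar\ell$. A \textbf{state} $\sigma$ is a set that contains one literal of each variable. Each literal $\ell$ has a family $\mathcal G(\ell)$ of sets of literals of other variables. A \textbf{move} replaces some $\ell\in\sigma$ by $\bar\ell$, and it is allowed if some $G\in\mathcal G(\ell)$ is disjoint from $\sigma$. Given a state $\sigma_0$ and a literal $\ell^*\in\sigma_0$, a \textbf{solution} is a sequence of moves from $\sigma_0$ to a state without $\ell^*$.

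We enlarge the market of Section \ref{sec:trap}. For each literal $\ell$, add workers $r_\ell,k_\ell$ and firms $g_\ell,h_\ell,h'_\ell$. Four of these agents want a single partner, and their acceptable partners are, from best to worst,
\[
r_\ell:\ g_\ell,\ g_{\bar\ell},\ h_\ell,\ h'_\ell,\ \ldots\qquad
k_\ell:\ h'_\ell,\ h_\ell\qquad
h_\ell:\ k_\ell,\ r_\ell\qquad
h'_\ell:\ r_\ell,\ k_\ell.
\]
The dots stand for the firms $g_m$ such that $\ell$ occurs in some set of $\mathcal G(m)$, in any order.

Firm $g_\ell$ has contracts with $r_\ell$, with $r_{\bar\ell}$, and with each $r_m$ such that $m$ occurs in some set of $\mathcal G(\ell)$. It rejects $r_\ell$ exactly when $r_{\bar\ell}$ is available and, for some $G\in\mathcal G(\ell)$, all $r_m$ with $m\in G$ are available. It never rejects anyone else. The rejection condition is monotone and does not involve $r_\ell$, so the rule is substitutable and consistent. It satisfies LAD and is acyclic because only one contract can ever be rejected.

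Finally, add the contract $z=(f_1,r_{\ell^*})$, with $f_1$ as the last acceptable firm of $r_{\ell^*}$. Firm $f_1$ now chooses the first and the last available contract in the list $z,a_1,b_1,b_7,a_7$. This rule is substitutable, consistent, and acceptant with quota $2$. It agrees with \eqref{eq:F} when $z$ is unavailable.

To each state $\sigma$ we associate the individually rational matching
\[
\mu_\sigma=Q'\cup\{(g_\ell,r_\ell):\ell\in\sigma\}\cup\{(h'_\ell,k_\ell):\ell\text{ a literal}\}.
\]

\begin{lemma}\label{lem:sound}
If there is a path to stability from $\mu_{\sigma_0}$ with $N$ steps, then there is a solution with at most $N$ moves.
\end{lemma}
\begin{proof}
Say that $r_\ell$ is \emph{at home} if she works for $g_\ell$ or $g_{\bar\ell}$. We follow the path with a state $\sigma$, starting at $\sigma_0$ and making at most one move per step, so that $r_\ell$ is at home for every $\ell\in\sigma$.

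Suppose that $\ell\in\sigma$ and that $r_\ell$ ceases to be at home in some step. She does not leave voluntarily, because her home firms are her two best. Firm $g_{\bar\ell}$ never rejects her. So $g_\ell$ signs a new contract and dismisses her, and no other worker is dismissed in this step. The workers available to $g_\ell$ then include $r_{\bar\ell}$ and all $r_m$ with $m$ in some $G\in\mathcal G(\ell)$. Each such $r_m$ either already works for $g_\ell$ or is moving to it. In both cases she was not at home before the step, so $m\notin\sigma$. We may therefore replace $\ell$ by $\bar\ell$. The invariant is preserved, since $r_{\bar\ell}$ now works for $g_\ell$.

Until $z$ is signed, the matching of the ten original agents stays in $\mathcal K$, so the whole matching is unstable. Hence the path signs $z$ at some step. Just before that step $r_{\ell^*}$ is unemployed, so $\ell^*\notin\sigma$.
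\end{proof}

\begin{lemma}\label{lem:complete}
If there is a solution, then there is a path to stability from $\mu_{\sigma_0}$.
\end{lemma}
\begin{proof}
Suppose that $k_m$ works for $h'_m$ and that $r_m$ works for a firm she ranks below $h'_m$. Then the pairs
\[
(h'_m,r_m),\quad(h_m,r_m),\quad(h_m,k_m),\quad(h'_m,k_m)
\]
block in turn. The only net effect of satisfying them is to leave $r_m$ unemployed. We call this \emph{releasing} $r_m$.

Let a move from $\sigma$ to $\sigma'$ replace $\ell$ by $\bar\ell$, using $G\in\mathcal G(\ell)$. In $\mu_\sigma$, the workers $r_m$ with $m\in G$ and the worker $r_{\bar\ell}$ are unemployed. Let $g_\ell$ hire them one at a time, with $r_{\bar\ell}$ last. At the last hiring it dismisses $r_\ell$. Next let $r_{\bar\ell}$ move to $g_{\bar\ell}$, and release each $r_m$ with $m\in G$. The result is $\mu_{\sigma'}$.

We can thus reach some $\mu_\sigma$ with $\ell^*\notin\sigma$. There $r_{\ell^*}$ is unemployed and $f_1$ holds $a_7$ and $b_7$. So $z$ blocks, and signing it removes $b_7$. Release $r_{\ell^*}$. The original agents now hold $\{a_2,\dots,a_7\}\cup\{b_8,\dots,b_{12}\}$. By \eqref{eq:F} and \eqref{eq:W}, the contracts $a_8,\dots,a_{12}$ block in turn, and signing $a_j$ removes only $b_j$. Then $a_1$ blocks, and signing it gives the stable matching $A$ of the original market.

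The new contracts other than $z$ name only acyclic agents. By Corollary \ref{cor:acyclic}, a path brings their submarket to stability. At that point only $z$ can block. If it does, then $r_{\ell^*}$ is unemployed and drops nothing by signing it. Lemmas \ref{lem:one} and \ref{lem:quasi} complete the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pspace}]
(i) A path can be guessed step by step while storing only the current matching. By Savitch's theorem, the problem is in PSPACE.

For hardness, we use the following theorem of \citet{hd05} on nondeterministic constraint logic. Consider a graph of maximum degree three whose edges have weight $1$ or $2$. An orientation is legal if every vertex has incoming weight at least $2$. Given a legal orientation and an edge, it is PSPACE-complete to decide whether some sequence of single-edge reversals, passing only through legal orientations, reverses that edge.

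Take the edges as variables and their orientations as literals. Whether an edge may be reversed depends only on its own orientation and on those of at most four adjacent edges. For each orientation of the adjacent edges that allows $\ell$ to be reversed, put into $\mathcal G(\ell)$ the set of literals of those edges that are false in that orientation. This gives an equivalent switching system. In the associated market each agent has a bounded number of contracts, so the tables can be written in polynomial time. Lemmas \ref{lem:sound} and \ref{lem:complete} show that the reduction is correct.

(ii) Use the Chinese rings puzzle. Variable $v_1$ can always change. For $j\geq2$, variable $v_j$ can change exactly when $v_{j-1}=1$ and $v_1=\dots=v_{j-2}=0$. This is a switching system whose moves join consecutive words of the reflected Gray code. Starting from all zeros, the shortest way to obtain $v_n=1$ takes $2^{n-1}$ moves. Apply Lemmas \ref{lem:sound} and \ref{lem:complete}, with $\ell^*$ the literal $v_n=0$.
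\end{proof}

\section{Conclusions}\label{sec:conclusions}

Substitutability guarantees that stable matchings exist and that a market can return to one from any quasi-stable matching. It does not guarantee that a stable matching can be reached from an arbitrary starting point, even under LAD and even if all agents have assignment valuations. Paths to stability are restored when one side has an acyclic displacement relation. For acceptant choice functions this condition amounts to responsiveness, and it is necessary.

Two questions remain open. First, Corollary \ref{cor:acyclic} and Proposition \ref{prop:two} do not classify the choice functions whose shortest displacement cycle has length at least three. Second, the firms in Theorem \ref{th:trap} are acceptant but the workers are not, and we do not know whether a trap can exist when both sides are acceptant.

\end{document}
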